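\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Ch}{\mathfrak N}
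\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\nor}{\mathbf N}
\newcommand{\cen}{\mathbf C}
\newcommand{\z}{\mathbf Z}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{\bf A short proof of the reduction theorem\\ for the Character Triple Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Rossi's theorem that the Character Triple Conjecture reduces to quasi-simple groups. We rewrite the conjecture as the vanishing of an alternating sum and show that, once stated for twisted group algebras, this vanishing is inherited by group extensions. Both Sp\"ath's form and Rossi's form of the conjecture are obtained. Beyond basic block theory, the only substantial input is Dade's splitting theorem for endo-permutation modules.
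\end{abstract}

\tableofcontents

\section{Introduction}

Dade's Conjecture \cite{Dad92} counts the characters of a given defect in a $p$-block by an alternating sum over chains of $p$-subgroups. In \cite{Dad94} and \cite{Dad97}, Dade strengthened it several times, looking for a version that would pass from simple groups to all finite groups. Sp\"ath later formulated the Character Triple Conjecture and proved that its validity for quasi-simple groups implies Dade's Projective Conjecture \cite{Spa17}. Rossi then showed that Sp\"ath's statement, and a more general form of it, reduces to itself \cite[Theorems A, 6.7 and 6.8]{Ros24}. Our purpose is to give a short proof of Rossi's theorem. The two forms are recalled below as Conjectures \ref{conj:Spath} and \ref{conj:Rossi}.

\begin{theoA}[Rossi]
\label{thm:A}
Fix a prime $p$ and a finite group $G$. Suppose that, whenever $S$ is a non-abelian simple section of $G$ of order divisible by $p$, all covering groups of $S$ satisfy one of the two forms of the Character Triple Conjecture at $p$. Then $G$ satisfies both forms at $p$.
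\end{theoA}

The proof in \cite{Ros24}, the only earlier one known to us, analyses a minimal counterexample in the manner of Robinson \cite{Rob02} and Eaton--Robinson \cite{ER02}. It uses the K\"ulshammer--Puig theory of extensions of nilpotent blocks, graded basic Morita equivalences, a Fong--Reynolds reduction for chains of Brauer pairs, relatively projective characters, the reductions of \cite{Ros22}, and Sp\"ath's theorem on powers of a simple group. We need none of these.

Instead, we attach to each character of a chain stabiliser an invariant, its \emph{type}, which records its defect and its character triple up to block isomorphism. The conjecture then says that each type of positive relative defect occurs equally often with even and with odd chains, and equivariance comes for free. This count depends only on the class of the set of chains in a Burnside ring, so chains can be handled by counting fixed points. It also makes sense for twisted group algebras, so we can argue by induction on $|G|$. Given a normal subgroup $N$, a double count of chains and the statement for subgroups of $N$ cancel all characters except those lying over characters of defect zero. The Dade--Glauberman--Nagao correspondence moves these to subgroups of $G/N$, where they cancel in turn. This leaves only characteristically simple groups. The one deep result that we quote, Theorem \ref{thm:Dade}, concerns a $p$-group acting on a matrix algebra and is familiar from the theory of $p$-solvable groups.

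Several of the ideas have a history. Counting characters of twisted group algebras according to their Clifford extensions is Dade's point of view in \cite{Dad94} and \cite{Dad97}, and graded centralisers go back to \cite{Dad73}; see \cite{MM21} for their connection with character triples. Our description of block isomorphisms is a version of the trace criterion of Navarro and Sp\"ath \cite[Theorem 4.4]{NS14}. The double count replaces Dade's product chains \cite[Sections 3--4]{Dad94}, which \cite{Ros24} uses to compare the two forms of the conjecture. For Burnside ring invariants of posets see \cite{The87}. Further credits appear with the individual results.

Section \ref{sec:conj} recalls the conjecture, and Section \ref{sec:types} turns it into a count. The cancellation theorem is proved in Section \ref{sec:cancel} and the step for group extensions in Section \ref{sec:dz}. Section \ref{sec:red} treats simple groups and their products, and completes the induction.

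\section{The conjecture}
\label{sec:conj}

We first fix notation and recall the two forms of the conjecture. We then collect the facts about twisted group algebras that we need.

\subsection{Notation and statement}

Characters take values in $\K=\ov{\mathbb Q}_p$, which has valuation ring $\OO$, maximal ideal $\pp$ and residue field $k$. Each of our constructions is defined over a finite extension of $\mathbb Q_p$, so the usual theory of blocks \cite{Nav98}, \cite{Lin18} applies. The defect of an irreducible character $\vartheta$ of $M$ is given by $p^{d(\vartheta)}=|M|_p/\vartheta(1)_p$. A subscript on a group denotes a stabiliser.

Let $U$ be a normal $p$-subgroup of a finite group $G$. We write $\Ch(G,U)$ for the set of chains $\sigma=\{U=D_0<\dots<D_n\}$ of $p$-subgroups of $G$ with all $D_i\unlhd D_n$. We put $|\sigma|=n$, $D(\sigma)=D_n$ and $\Ch(G)=\Ch(G,1)$. Note that $D(\sigma)\unlhd G_\sigma$. The subscripts $+$ and $-$ select chains of even and of odd length. The restriction to normal chains is customary (see \cite[Proposition 6.10]{Spa17} and \cite[Conjecture 2.2]{Ros22}). The other chains cancel in pairs with equal stabilisers, as recalled in the proof of Lemma \ref{lem:marks}.

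\begin{defin}[{\cite[Definition 3.6]{Spa17}}]
\label{def:block}
For character triples, $(H,M,\vartheta)\sim_G(H',M',\vartheta')$ means the following.
\begin{enumerate}
\item $G\unlhd T:=GH=GH'$, $M=H\cap G$ and $M'=H'\cap G$.
\item $\cen_T(D)\leq H$ and $\cen_T(D')\leq H'$ for some defect groups $D$ of $\bl(\vartheta)$ and $D'$ of $\bl(\vartheta')$.
\item There are projective representations $\PP$ and $\PP'$, associated with the triples, whose factor sets come from the same factor set $\alpha$ of $T/G$, and which take the same scalar value at each element of $\cen_T(G)$.
\item If $G\leq J\leq T$ and $\mathcal Q$ is an irreducible projective representation of $J/G$ with factor set $\alpha^{-1}$, then the blocks of $\PP_{J\cap H}\otimes\mathcal Q$ and $\PP'_{J\cap H'}\otimes\mathcal Q$ induce to the same block of $J$.
\end{enumerate}
\end{defin}

The induced blocks in (iv) are defined because of (ii). For a block $B$ of $G$, let $\CC^d(B,U)$ be the set of all $(\sigma,\vartheta)$ with $\sigma\in\Ch(G,U)$, $\vartheta\in\irr(G_\sigma)$, $d(\vartheta)=d$ and $\bl(\vartheta)^G=B$. For $\varphi\in\irr(U)$, let $\CC^d(B,U,\varphi)$ be the subset where $\vartheta$ lies over $\varphi$.

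\begin{conj}[{\cite[Conjecture 6.3]{Spa17}}]
\label{conj:Spath}
Let $G\unlhd A$ and $d\geq0$. Suppose that $U$ is central in $G$ and is not a defect group of $B$. Then there is an $\nor_A(U)_B$-equivariant bijection $\CC^d(B,U)_+/G\to\CC^d(B,U)_-/G$ under which corresponding orbits have representatives satisfying $(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(A_{\rho,\chi},G_\rho,\chi)$.
\end{conj}

\begin{conj}[{\cite[Conjecture 2.3]{Ros24}}]
\label{conj:Rossi}
Let $G\unlhd A$, let $U$, $\varphi$ and $B$ be arbitrary, and let $d>d(\varphi)$. Then there is an $\nor_A(U)_{B,\varphi}$-equivariant bijection $\CC^d(B,U,\varphi)_+/G_\varphi\to\CC^d(B,U,\varphi)_-/G_\varphi$ under which corresponding orbits have representatives satisfying $(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_{G_0}(A_{\rho,\chi},G_\rho,\chi)$ for some $\langle G_\sigma,G_\rho\rangle\leq G_0\leq G$.
\end{conj}

The inequality $d>d(\varphi)$ is Rossi's condition that the $U$-relative defect be positive. A group $G$ \emph{satisfies} one of these conjectures if it holds for all finite groups $A\unrhd G$ and all the other data. Since $A_\sigma\leq\nor_A(U)$, we may and do assume that $U\unlhd A$.

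\subsection{Twisted group algebras}
\label{sec:twisted}

Let $R=\bigoplus_{a\in A}R_a$ be a twisted group algebra of a finite group $A$ over $\K$. A \emph{monomial} is an element of one of the lines $R_a$. For $X\subseteq A$, put $R_X=\bigoplus_{a\in X}R_a$ and let $z\mapsto z_X$ be the projection onto $R_X$. The group $A$ acts on $R$ by conjugation, and the fixed point algebra $R^H$ of a subgroup $H$ is the centraliser of $R_H$. We use the following standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item A monomial has finite order if and only if its determinant in the regular representation is a root of unity. These monomials form a central extension $\wt A$ of $A$, and those of determinant $1$ form a finite central extension $\wh A$ of $A$. Let $R^\circ$ be the $\OO$-span of $\wt A$. We write $x\equiv y$ if $x-y\in\pp R^\circ$. If $x$ is a monomial and $x^n$ is a scalar, where $n\geq1$, then $x\in R^\circ$ if and only if $x^n\in\OO$, and $x\equiv0$ if and only if $x^n\in\pp$. Graded isomorphisms preserve $R^\circ$.

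\item Write $x\mapsto x^*$ for the map $R^\circ\to R^*:=R^\circ/\pp R^\circ$. The image of $\wh A$ is a central extension of $A$ by a $p'$-group, and $R^*$ is a direct factor of its group algebra over $k$. So block theory applies to $R^*$, and the Brauer homomorphism $\Br_Q$ is the projection $(R^*)^Q\to R^*_{\cen_A(Q)}$. Block idempotents lift uniquely to $R^\circ$.

\item Let $e_\vartheta$ be the central idempotent of $\vartheta\in\irr(R)$, and let $\dz(R)$ be the set of $\vartheta$ with $d(\vartheta)=0$. For such $\vartheta$, Fourier inversion shows that $e_\vartheta\in R^\circ$ and that $e_\vartheta R^\circ$ is a matrix algebra over $\OO$. Conversely, a block of $R^*$ that is a matrix algebra lifts to a matrix algebra. Hence $\vartheta\mapsto e_\vartheta^*$ is a bijection from $\dz(R)$ to the blocks of $R^*$ of defect zero. In particular $\dz(R)$ is empty if $\mathbf O_p(A)\neq1$.
\end{enumerate}

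\section{A numerical form of the conjecture}
\label{sec:types}

In this section we define types, describe their behaviour under Clifford theory, and restate the conjecture in terms of them. Throughout, $R$ is a twisted group algebra of $A$ and $G\unlhd A$.

\subsection{Types}

We grade $R$ by $A/G$. A \emph{pair} for $(R,G)$ consists of a subgroup $H\leq A$ and a character $\vartheta\in\irr(R_M)$, where $M=H\cap G$. To it we attach the algebra and the linear map
\[E=E_G(H,\vartheta)=e_\vartheta(R_H)^M,\qquad \omega_\vartheta:R^G\to E,\quad z\mapsto e_\vartheta z_H.\]
Since $e_\vartheta R_M$ is a matrix algebra, we have
\begin{equation}
\label{eq:tensor}
e_\vartheta R_He_\vartheta=e_\vartheta R_{H_\vartheta}=e_\vartheta R_M\otimes E,
\end{equation}
and $E$ is a twisted group algebra of $H_\vartheta G/G$, the Clifford extension of $\vartheta$. Its monomials are its homogeneous elements. Congruences in $E$ always refer to its own order $E^\circ$.

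\begin{lem}
\label{lem:vanish}
Let $y\in(R_H^\circ)^M$. Then $e_\vartheta y\in E^\circ$. If $y_{\cen_A(Q)}\equiv0$ for some subgroup $Q$ of a defect group of the block of $\vartheta$, then $e_\vartheta y\equiv0$.
\end{lem}

\begin{proof}
We may assume that $y$ is homogeneous. With $n=|A|$ we have $y^n\in\z(R_M^\circ)$, so $(e_\vartheta y)^n=\lambda e_\vartheta$ for some $\lambda\in\OO$. By (T1), this proves the first claim. For the second, let $b\in R_M^*$ be the block idempotent of $\vartheta$. Since $\Br_Q(y^*)=0$ and $\Br_Q(b)\neq0$, the element $b(y^*)^n$ is not a unit of the local algebra $\z(bR_M^*)$. Hence $\lambda\in\pp$.
\end{proof}

\begin{defin}
\label{def:type}
Two pairs $(H,\vartheta)$ and $(H',\vartheta')$ have the same \emph{type} if $d(\vartheta)=d(\vartheta')$ and there is an isomorphism $j:E_G(H,\vartheta)\to E_G(H',\vartheta')$ of $A/G$-graded algebras such that
\[j(\omega_\vartheta(z))\equiv\omega_{\vartheta'}(z)\quad\text{for all }z\in(R^\circ)^G,\]
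with equality whenever $z$ is a monomial. We denote the type by $[H,\vartheta]$.
\end{defin}

We have $[H,\vartheta]=[H_\vartheta,\vartheta]$, and the type determines the group $H_\vartheta G$. The group $A$ permutes the types, and $G$ fixes each of them.

Here is the translation into projective representations. Write $e_\vartheta R_M=\End(V)$. A homogeneous basis $(u_t)$ of $E$ with $u_1=e_\vartheta$ defines a linear map $\PP:R_{H_\vartheta}\to\End(V)$ by
\begin{equation}
\label{eq:proj}
e_\vartheta x=\PP(x)u_t\qquad(x\text{ of degree }t).
\end{equation}
This map extends the representation of $R_M$. It satisfies $\PP(x)\PP(y)=\alpha(s,t)\PP(xy)$ for $x,y$ of degrees $s,t$, where $u_{st}=\alpha(s,t)u_su_t$. That is, $\PP$ is a projective representation associated with $\vartheta$. Every such representation arises in this way, with $u_t=\PP(x)^{-1}x$ for any non-zero monomial $x\in R_{H_\vartheta}$ of degree $t$.

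Choose the $u_t$ of finite order and put $u_t'=j(u_t)$. We see that two pairs with $d(\vartheta)=d(\vartheta')$ and $H_\vartheta G=H'_{\vartheta'}G$ have the same type if and only if they have \emph{matched} projective representations $\PP,\PP'$. By this we mean that $\PP$ and $\PP'$ have a common factor set whose values are roots of unity, and that the scalars $\PP(z_{H_\vartheta})$ and $\PP'(z_{H'_{\vartheta'}})$ are congruent modulo $\pp$ for all homogeneous $z\in(R^\circ)^G$, and equal when $z$ is a monomial.

\subsection{Change of groups}

The next two lemmas are the counterparts for types of \cite[Proposition 2.8, Lemmas 2.9 and 2.11]{Ros22}.

\begin{lem}
\label{lem:enlarge}
Let $G_0\unlhd A_0\leq A$ with $G_0\leq G$. For $H\leq A_0$ with $H\cap G=H\cap G_0$, the type of $(H,\vartheta)$ for $(R,G)$ is determined by its type for $(R_{A_0},G_0)$.
\end{lem}

\begin{proof}
The map $z\mapsto z_{A_0}$ sends $(R^\circ)^G$ into $(R_{A_0}^\circ)^{G_0}$ and monomials to monomials, and it does not change $z_H$.
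\end{proof}

\begin{lem}
\label{lem:Clifford}
Let $N\leq G$ be normal in $A$ and let $(H,\varphi)$ be a pair for $(R,N)$. Put $E=E_N(H,\varphi)$, $I=H_\varphi N/N$ and $J=I\cap(G/N)$.
\begin{enumerate}
\item The map $\omega_\varphi$ sends $(R^\circ)^G$ into $(E^\circ)^J$ and monomials to monomials.
\item The rule $e_\psi=e_\varphi e_\vartheta$ defines a bijection $\irr(R_{H\cap G}\mid\varphi)\to\irr(E_J)$, $\vartheta\mapsto\psi$, with $d(\vartheta)=d(\varphi)+d(\psi)$. Multiplication by $e_\varphi$ is a graded isomorphism
\[E_G(H,\vartheta)\to E_J(I,\psi)=e_\psi E^J\]
that takes $\omega_\vartheta(z)$ to $e_\psi\omega_\varphi(z)$.
\item The formal sum of the types $[H,\vartheta]$, for $\vartheta\in\irr(R_{H\cap G}\mid\varphi)$, depends only on the type of $(H,\varphi)$ for $(R,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=H\cap G$. For $z\in R^G$, the element $z_H$ centralises $R_M\supseteq E_J$. Together with Lemma \ref{lem:vanish}, this gives (i).

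By \eqref{eq:tensor} we have $e_\varphi R_Me_\varphi=e_\varphi R_{H\cap N}\otimes E_J$. This yields the bijection in (ii), with $\vartheta(1)=|M:M_\varphi|\varphi(1)\psi(1)$, and hence the formula for defects. Elements of $E_G(H,\vartheta)$ commute with $e_\varphi$ and with $E_J$, so multiplication by $e_\varphi$ is a unital graded homomorphism to $e_\psi E^J$. It is injective, since each non-zero component is a line spanned by a unit. It is surjective, since an element of $H$ that fixes $\varphi$ and $\psi$ also fixes $\vartheta$. It takes $e_\vartheta z_H$ to $e_\psi e_\varphi z_H$.

For (iii), let $j$ witness $[H,\varphi]=[H',\varphi']$, and define $\psi'$ by $e_{\psi'}=j(e_\psi)$. Let $z\in(R^\circ)^G$. By (i) and Lemma \ref{lem:vanish} with $Q=1$, the congruence $j(\omega_\varphi(z))\equiv\omega_{\varphi'}(z)$ remains valid in $E_J(I,\psi')$ after multiplication by $e_{\psi'}$. So does the equality for monomials. Now apply (ii).
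\end{proof}

\subsection{Counting types}

\begin{lem}
\label{lem:compare}
Let $R=\K A$. Consider two character triples in $A$ that satisfy conditions (i) and (ii) of Definition \ref{def:block}, with $d(\vartheta)=d(\vartheta')$. Then $(H,M,\vartheta)\sim_G(H',M',\vartheta')$ if and only if $[H,\vartheta]=[H',\vartheta']$.
\end{lem}

\begin{proof}
By \eqref{eq:proj}, condition (iii) amounts to a graded isomorphism $j$ with $j(\omega_\vartheta(c))=\omega_{\vartheta'}(c)$ for $c\in\cen_T(G)$. This is the required equality for monomials. Use $j$ to identify both Clifford extensions with one algebra $E$.

The representations $\mathcal Q$ in (iv) are the simple $E_{J/G}$-modules $W$. The central characters of the two induced blocks send $z\in\z(\OO J)$ to the reductions of the scalars by which $\omega_\vartheta(z)$ and $\omega_{\vartheta'}(z)$ act on $W$. Elements of $E^\circ$ have integral eigenvalues, so the congruences of Definition \ref{def:type} imply (iv).

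Conversely, assume (iv). It suffices to consider the sum $z$ of the $G$-class of an element $x\in T$. This is a class sum of $J=\langle G,x\rangle$. As $J/G$ is cyclic, $W$ has dimension one. The monomial $\omega_\vartheta(z)-\omega_{\vartheta'}(z)$ of $E$ acts on $W$ by an element of $\pp$, so it lies in $\pp E^\circ$ by (T1).
\end{proof}

For a finite $A$-set $X$, let $\CC(X)$ be the $A$-set of all $(x,\vartheta)$ with $x\in X$ and $\vartheta\in\irr(R_{G_x})$. The type of $(x,\vartheta)$, or of its $G$-orbit, is $[A_x,\vartheta]$.

\begin{lem}
\label{lem:match}
Let $A_0\leq A$, and let $Y,Y'\subseteq\CC(X)/G$ be $A_0$-stable. If each type occurs equally often in $Y$ and $Y'$, then there is an $A_0$-equivariant bijection $Y\to Y'$ that preserves types.
\end{lem}

\begin{proof}
The stabiliser of the $G$-orbit of $(x,\vartheta)$ is $A_{x,\vartheta}G$, which is determined by the type. So if $y\in Y$ and $y'\in Y'$ have the same type, then ${}^ay\mapsto{}^ay'$ is a type-preserving bijection between their $A_0$-orbits. Remove these orbits and repeat.
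\end{proof}

\begin{prop}
\label{prop:numerical}
Let $R=\K A$, and let $U\leq G$ be a normal $p$-subgroup of $A$. For $\varphi\in\irr(U)$ consider the equation
\begin{equation}
\label{eq:count}
\sum_{(\sigma,\vartheta)}(-1)^{|\sigma|}[A_\sigma,\vartheta]=0
\end{equation}
in the free abelian group on types. The sum is over the $G_\varphi$-orbits of those $(\sigma,\vartheta)$ with $\sigma\in\Ch(G,U)$, $\vartheta\in\irr(G_\sigma\mid\varphi)$ and $d(\vartheta)>d(\varphi)$.

Conjecture \ref{conj:Rossi} holds for $(A,G,U)$ if and only if \eqref{eq:count} holds for all $\varphi$, and one can then take $G_0=G$. If $U\leq\z(G)$, the same equivalence holds for Conjecture \ref{conj:Spath}.
\end{prop}

\begin{proof}
Conjecture \ref{conj:Rossi} implies \eqref{eq:count} by Lemmas \ref{lem:compare} and \ref{lem:enlarge}. For the converse, the type determines $d(\vartheta)$, and it determines $\bl(\vartheta)^G$ through the values of $\omega_\vartheta$ on $\z(\OO G)$. By Clifford's theorem, $\CC^d(B,U,\varphi)/G_\varphi$ embeds in $\CC^d(B,U)/G$. So Lemma \ref{lem:match} provides an equivariant bijection that preserves types. A defect group $D$ of $\bl(\vartheta)$ contains $D(\sigma)$, so for $T=GA_{\sigma,\vartheta}$ we have $\cen_T(D)\leq T\cap A_\sigma=A_{\sigma,\vartheta}$. Lemma \ref{lem:compare} now gives the relation $\sim_G$.

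Let $U$ be central. Then the type also determines $\varphi$. The same argument therefore applies to Conjecture \ref{conj:Spath}, once we know that $d(\vartheta)=d(\varphi)$ if and only if $\bl(\vartheta)^G$ has defect group $U$. If $\bl(\vartheta)^G$ has defect group $U$, then so does $\bl(\vartheta)$ \cite[Lemma 4.13]{Nav98}, and $d(\vartheta)=d(\varphi)$. If $d(\vartheta)=d(\varphi)$, then $\vartheta$ has defect zero as a character of the twisted group algebra $e_\varphi\K G_\sigma$ of $G_\sigma/U$, whose reduction is $k[G_\sigma/U]$. By (T3), $D(\sigma)=U$ and $\bl(\vartheta)$ dominates a block of $G/U$ of defect zero. Hence it has defect group $U$ \cite[Theorem 9.10]{Nav98}.
\end{proof}

\section{A cancellation theorem}
\label{sec:cancel}

We now introduce the statement to be proved by induction, and show that it implies the conjecture. For a finite $A$-set $X$, let $\Phi_{R,G}(X)$ be the sum of the types of those orbits in $\CC(X)/G$ that have \emph{positive defect}. This is additive in $X$, so it extends to the Burnside ring $\mathcal B(A)$. Put
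\[\St(G)=\Ch(G)_+-\Ch(G)_-\in\mathcal B(A).\]

\begin{defin}
A finite group $G$ is \emph{balanced} if $\Phi_{R,G}(\St(G))=0$ for every finite group $A\unrhd G$ and every twisted group algebra $R$ of $A$.
\end{defin}

An element of $\mathcal B(A)$ is determined by its marks, that is, by the numbers of fixed points of the subgroups $H\leq A$. Let $m_H(G)$ be the mark of $\St(G)$ at $H$. The arguments for the next lemma are standard; see \cite{Qui78} and \cite{KR89}.

\begin{lem}
\label{lem:marks}
Let $G\unlhd A$ and $H\leq A$.
\begin{enumerate}
\item If $G$ contains a non-trivial normal $p$-subgroup $P$ of $H$, then $m_H(G)=0$.
\item If $G=S_1\times\dots\times S_n$ and $H$ permutes the factors, then $m_H(G)=\prod_i m_{\nor_H(S_i)}(S_i)$, where $i$ runs over representatives of the $H$-orbits.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a non-normal chain $1=D_0<\dots<D_r$ of $p$-subgroups. The Frattini subgroup $F$ of $D_r$ is non-trivial; let $i$ be least with $F\leq D_i$. Then $FD_{i-1}$ is a proper normal subgroup of $D_r$. Delete it if it is a term of the chain, and insert it otherwise. This is an equivariant involution on the non-normal chains, and it changes parity.

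So $m_H(G)$ may be computed using all chains that start at $1$ in the poset $\mathcal S$ of $H$-invariant $p$-subgroups of $G$. In terms of the Euler characteristic and the M\"obius function,
\[m_H(G)=1-\chi(\mathcal S\setminus\{1\})=\sum_{Q\in\mathcal S}\mu_{\mathcal S}(1,Q).\]
In (i), the relations $Q\leq QP\geq P$ contract $\mathcal S\setminus\{1\}$. In (ii), sending $Q$ to the product of its projections is a deformation retraction of $\mathcal S\setminus\{1\}$. We may thus replace $\mathcal S$ by its subposet of product subgroups. That subposet is the product of the corresponding posets for the representatives $S_i$, and the M\"obius function is multiplicative.
\end{proof}

The following theorem counts characters in a subgroup $L$, but over the chains of the whole of $G$.

\begin{theo}
\label{thm:cancel}
Let $L\leq G\unlhd A$ and $L\unlhd A_0\leq A$, and let $R$ be a twisted group algebra of $A_0$. If every subgroup of $L$ is balanced, then $\Phi_{R,L}(\St(G))=0$, where $\St(G)$ is restricted to $A_0$.
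\end{theo}

\begin{proof}
Let $W\in\mathcal B(A_0)$ be given by the set of all $(\sigma,\rho)\in\Ch(G)\times\Ch(L)$ such that $D(\rho)$ fixes $\sigma$, with signs $(-1)^{|\sigma|+|\rho|}$. Summing first over $\sigma$, we find that the mark of $W$ at $H\leq A_0$ is
\[\sum_{\rho\in\Ch(L)^H}(-1)^{|\rho|}\,m_{HD(\rho)}(G)=m_H(G),\]
by Lemma \ref{lem:marks}(i). Thus $W=\St(G)$ in $\mathcal B(A_0)$.

On the other hand, for fixed $\sigma$ the chain $\rho$ runs over $\Ch(L_\sigma)$. So the contribution of the $L$-orbit of $\sigma$ to $\Phi_{R,L}(W)$ is the image of $\Phi_{R_{A_{0,\sigma}},L_\sigma}(\St(L_\sigma))$ under the map on types given by Lemma \ref{lem:enlarge}. It vanishes because $L_\sigma$ is balanced.
\end{proof}

\begin{cor}
\label{cor:CTC}
If every section of $G$ is balanced, then $G$ satisfies Conjectures \ref{conj:Spath} and \ref{conj:Rossi}.
\end{cor}

\begin{proof}
We verify \eqref{eq:count}. Let $E=E_U(A,\varphi)$, a twisted group algebra of $A_0=A_\varphi/U$, and let $L=G_\varphi/U$. Identify $\Ch(G,U)$ with $\Ch(G/U)$. For each chain $\sigma$ we have $E_U(A_\sigma,\varphi)=E_{A_{0,\sigma}}$, and $e_\varphi z_{A_\sigma}=(e_\varphi z)_{A_{0,\sigma}}$ for $z\in(\OO A)^G$.

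Lemma \ref{lem:Clifford} therefore gives a $G_\varphi$-equivariant bijection $(\sigma,\vartheta)\mapsto(\sigma,\psi)$, where $\psi\in\irr(E_{L_\sigma})$ and $d(\psi)=d(\vartheta)-d(\varphi)$. It identifies the Clifford extensions in such a way that $\omega_\vartheta(z)=\omega_\psi(e_\varphi z)$. Here $e_\varphi z$ lies in $(E^\circ)^L$, does not depend on $\sigma$, and is a monomial if $z$ is. Hence the type of $(\sigma,\vartheta)$ is a function of the type of $(\sigma,\psi)$ for $(E,L)$. The left side of \eqref{eq:count} is thus an image of $\Phi_{E,L}(\St(G/U))$, which is zero by Theorem \ref{thm:cancel}.
\end{proof}

\section{Extensions of blocks of defect zero}
\label{sec:dz}

In this section $R$ is a twisted group algebra of $A$, the subgroups $N\leq G$ are normal in $A$, and bars denote images in $A/N$. Theorem \ref{thm:cancel} will dispose of the characters of $N_\sigma$ of positive defect. We first study those of defect zero.

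\subsection{The Dade--Glauberman--Nagao correspondence}

The following lemma is the classical correspondence, stated for chains.

\begin{lem}
\label{lem:DGN}
Let $\sigma\in\Ch(G)$, $\varphi\in\dz(R_{N_\sigma})$ and $Q=D(\sigma)$. Then $Q\cap N=1$ and $N_\sigma=\cen_N(Q)$, and there is a unique $Q$-invariant $\mu\in\dz(R_N)$ with $\Br_Q(e_\mu^*)=e_\varphi^*$. The map $(\sigma,\varphi)\mapsto(\ov\sigma,\mu)$ induces an $A$-equivariant bijection from the set of $N$-orbits of such $(\sigma,\varphi)$ to the set of all $(\tau,\mu)$ with $\mu\in\dz(R_N)$ and $\tau\in\Ch(\ov G_\mu)$.
\end{lem}

\begin{proof}
The normal $p$-subgroup $Q\cap N$ of $N_\sigma$ is trivial by (T3). Hence $[N_\sigma,Q]=1$ and $N_\sigma=\cen_N(Q)$.

Fix $N\leq P\leq G$ with $\ov P$ a $p$-group. The block idempotents of $R_P^*$ are the $P$-orbit sums of those of $R_N^*$. Those whose defect groups complement $N$ are exactly the $e_\mu^*$ with $\mu\in\dz(R_N)$ invariant under $P$ \cite[Corollary 9.6, Theorems 9.14 and 9.17]{Nav98}. For a complement $Q$ we have $\nor_P(Q)=\cen_N(Q)\times Q$, and the blocks of $R^*_{\nor_P(Q)}$ with defect group $Q$ are the $e_\varphi^*$ with $\varphi\in\dz(R_{\cen_N(Q)})$.

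Brauer's First Main Theorem now matches the $P$-invariant $\mu$ with the $P$-classes of pairs $(Q,\varphi)$. These are also the $N$-classes, since $Q$ fixes $(Q,\varphi)$. Finally, the isomorphism $Q\to\ov P$ identifies the chains ending in $Q$ with those ending in $\ov P$.
\end{proof}

To compare the Clifford extensions of $\mu$ and $\varphi$ we need Dade's fusion splitting theorem. A proof was published by Puig \cite{Pui86}; see also \cite[Section 7.9]{Lin18} and \cite[Section 4.1]{Fu23}.

\begin{theo}[Dade, Puig]
\label{thm:Dade}
Let a finite $p$-group $Q$ act on a full matrix algebra $S$ over $k$. Suppose that $Q$ stabilises a basis and that the Brauer quotient $S(Q)$ is non-zero. Let $s:Q\to S^\times$ be the unique homomorphism inducing the action. Then $\Br_Q:(S^Q)^\times\to S(Q)^\times$ extends to a homomorphism $f:\nor_{S^\times}(s(Q))\to S(Q)^\times$.
\end{theo}

Since $S^Q$ is spanned by its units, it follows that $\Br_Q(uxu^{-1})=f(u)\Br_Q(x)f(u)^{-1}$ for $x\in S^Q$. In the next proof we apply the theorem over $k$ and then lift by means of a determinant. This method goes back to Dade \cite{Dad80}. Closely related statements for group algebras appear in \cite{Tur08}, \cite{Lad10}, \cite[Section 5]{NS14} and \cite{Che26}.

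\begin{prop}
\label{prop:DGN}
In the situation of Lemma \ref{lem:DGN}, put $H=A_{\sigma,\varphi}$, so that $\ov H=\ov A_{\mu,\ov\sigma}$. There is an $\ov H$-graded isomorphism $j:E_N(A,\mu)_{\ov H}\to E_N(H,\varphi)$ such that
\[j(e_\mu z)\equiv e_\varphi z_H\quad\text{for all }h\in H\text{ and }z\in(R_{hN}^\circ)^{NQ},\]
with equality whenever $z$ is a monomial.
\end{prop}

\begin{proof}
Write $E$ and $E'$ for the two algebras, and put $C=\cen_N(Q)=H\cap N$. By (T3), $e_\mu R_N^\circ$ and $e_\varphi R_C^\circ$ are matrix algebras over $\OO$, so their automorphisms are inner. Hence \eqref{eq:tensor} holds over $\OO$, with second factors $E^\circ$ and $E'^\circ$, and it can be reduced modulo $\pp$.

The matrix algebra $S=e_\mu^*R_N^*$ is a summand of the permutation $kQ$-module $R_N^*$. So it has a $Q$-stable basis, and $S(Q)=e_\varphi^*R_C^*$. Take $s$ and $f$ as in Theorem \ref{thm:Dade}.

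\emph{Step 1: the isomorphism over $k$.} Let $h\in H$ and $0\neq x\in R_h^*$, and choose $u\in S^\times$ acting on $S$ as $h$ does. By the uniqueness of $s$, the element $u$ normalises $s(Q)$. Moreover $f(u)$ acts on $S(Q)$ as $h$ does. So $u^{-1}x$ and $f(u)^{-1}x$ span the components of degree $\ov h$ of $E^*$ and $E'^*$. Define
\[j^*(u^{-1}x)=f(u)^{-1}x.\]
Any other expression for $u^{-1}x$ replaces $(u,x)$ by $(cu,cx)$ for a non-zero monomial $c\in R_C^*$. As $f(cu)=cf(u)$, the map $j^*$ is well defined and linear. It is multiplicative because $(u^{-1}x)(v^{-1}y)=(uv)^{-1}xy$, and likewise in $E'^*$. If $h$ centralises $Q$, then $u\in S^Q$, so $j^*=\Br_Q$ in degree $\ov h$.

Let $z\neq0$ be as in the statement. Then $Q$ fixes $\ov h$, so $[h,Q]\leq Q\cap N=1$. Therefore $hN\cap H=hC=hN\cap\cen_A(Q)$, and
\begin{equation}
\label{eq:Br}
j^*(e_\mu^*z^*)=\Br_Q(e_\mu^*z^*)=e_\varphi^*z_H^*.
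\end{equation}

\emph{Step 2: the multiplicity $m$ of $\varphi$ in $\mu$ is prime to $p$.} Put $i=e_\mu^*e_\varphi^*\in S^Q$. Then $iSi\simeq e_\varphi^*R_C^*\otimes S_0$, where the centraliser $S_0$ has dimension $m^2$ and $Q$ acts trivially on the first factor. Being isomorphic to a summand of $S$, the $kQ$-module $S_0$ is a permutation module. Since $\Br_Q(i)=1$, we have $(iSi)(Q)=S(Q)$, whence $\dim S_0(Q)=1$. Thus $m^2\equiv1\pmod p$.

\emph{Step 3: lifting.} Let $\Gamma$ be the group of all $(y,y')$, where $y\in E$ and $y'\in E'$ are monomials of finite order with $j^*(y^*)=y'^*$. The element $y'y^{-1}$ lies in $R_N$ and centralises $R_C$. So it acts on the $m$-dimensional space $\Hom_{R_C}(V_\varphi,V_\mu)$, where $V_\varphi$ and $V_\mu$ afford $\varphi$ and $\mu$. As $y$ centralises $R_N$, this defines a representation of $\Gamma$. Its determinant $\delta$ takes values in the roots of unity.

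For given $y$, the element $y'$ exists and is unique up to a root of unity $\zeta$ of $p$-power order. Replacing $y'$ by $\zeta y'$ multiplies $\delta(y,y')$ by $\zeta^m$. By Step 2, exactly one choice makes $\delta(y,y')$ of order prime to $p$; call it $j(y)$. By uniqueness, $j$ is multiplicative and commutes with multiplication by roots of unity. So it extends to a graded isomorphism lifting $j^*$, and \eqref{eq:Br} gives the congruence.

Finally, let $z$ be a non-zero monomial, which we may scale to have finite order. Then $z=z_H$ and $(e_\mu z,e_\varphi z)\in\Gamma$. This element acts as $e_\varphi e_\mu$, that is, trivially. Hence $j(e_\mu z)=e_\varphi z$.
\end{proof}

\subsection{The step for group extensions}

\begin{theo}
\label{thm:extension}
If every subgroup of $N$ and of $G/N$ is balanced, then $\Phi_{R,G}(\St(G))=0$.
\end{theo}

\begin{proof}
By Clifford's theorem,
\begin{equation}
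\label{eq:sort}
\Phi_{R,G}(\St(G))=\sum_{(\sigma,\varphi)}(-1)^{|\sigma|}\sum_{\substack{\vartheta\in\irr(R_{G_\sigma}\mid\varphi)\\ d(\vartheta)>0}}[A_\sigma,\vartheta],
\end{equation}
where $(\sigma,\varphi)$ runs over the $G$-orbits with $\sigma\in\Ch(G)$ and $\varphi\in\irr(R_{N_\sigma})$.

Theorem \ref{thm:cancel} gives $\Phi_{R,N}(\St(G))=0$. By Lemma \ref{lem:match}, the even and the odd $N$-orbits of those $(\sigma,\varphi)$ with $d(\varphi)>0$ are in a $G$-equivariant bijection that preserves types for $(R,N)$. By Lemma \ref{lem:Clifford}(iii), the terms of \eqref{eq:sort} with $d(\varphi)>0$ cancel.

Sort the remaining terms by the $G$-orbit of the character $\mu$ of Lemma \ref{lem:DGN}. Fix $\mu$, and put $E=E_N(A,\mu)$ and $L=\ov G_\mu$. The corresponding $(\sigma,\varphi)$ are indexed by the $L$-orbits of chains $\ov\sigma\in\Ch(L)$. For each of them put $H=A_{\sigma,\varphi}$ and $Q=D(\sigma)$, and identify $E_N(A_\sigma,\varphi)$ with $E_{\ov H}$ by Proposition \ref{prop:DGN}. Lemma \ref{lem:Clifford} matches the characters $\vartheta$ over $\varphi$ with the $\psi\in\irr(E_{L_{\ov\sigma}})$, preserving defects. It also identifies $E_G(A_\sigma,\vartheta)$ with $E_L(\ov H,\psi)$, and $\omega_\vartheta(z)$ with $e_\psi\omega_\varphi(z)$.

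Let $z\in(R^\circ)^G$. By Lemma \ref{lem:Clifford}(i), $e_\mu z\in(E^\circ)^L$, and
\[y=\omega_\varphi(z)-(e_\mu z)_{\ov H}\]
is an $L_{\ov\sigma}$-fixed element of $E^\circ_{\ov H}$. If $\ov h\in\ov H$ centralises $\ov Q$, then $z_{hN}$ is fixed by $NQ$, so $y_{\ov h}\equiv0$ by Proposition \ref{prop:DGN}. The normal subgroup $\ov Q$ of $L_{\ov\sigma}$ lies in every defect group. So Lemma \ref{lem:vanish} gives $e_\psi y\equiv0$, that is,
\[\omega_\vartheta(z)\equiv\omega_\psi(e_\mu z).\]
If $z$ is a monomial, then so is $e_\mu z$, and equality holds because $y=0$.

Thus, for fixed $\mu$, the type of $(\sigma,\vartheta)$ is a function of the type of $(\ov\sigma,\psi)$ for $(E,L)$. The contribution of $\mu$ to \eqref{eq:sort} is therefore an image of $\Phi_{E,L}(\St(L))$, which is zero since $L$ is balanced.
\end{proof}

\section{The reduction}
\label{sec:red}

By Theorem \ref{thm:extension}, it remains to consider minimal normal subgroups of $A$. We begin with simple groups, where the hypothesis of Theorem \ref{thm:A} enters.

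\subsection{Simple groups}

\begin{prop}
\label{prop:simple}
Let $S$ be a non-abelian simple group. If each covering group of $S$ satisfies Conjecture \ref{conj:Spath} or Conjecture \ref{conj:Rossi}, then $S$ is balanced.
\end{prop}

\begin{proof}
Let $S\unlhd A$ and let $R$ be a twisted group algebra of $A$. Take $\wh A$ as in (T1), with the natural surjection $\pi:\K\wh A\to R$. On the kernel $\Lambda$ of $\wh A\to A$, the map $\pi$ is a linear character $\lambda$. The derived subgroup $L$ of the preimage of $S$ is a covering group of $S$. It is normal in $\wh A$ and has centre $L\cap\Lambda$.

Put $U=\mathbf O_p(L)$, and identify $\Ch(L,U)$ with $\Ch(S)$. Composition with $\pi$ identifies the characters $\vartheta\in\irr(R_{S_\sigma})$ with the characters $\wh\vartheta\in\irr(L_\sigma\mid\lambda_{\z(L)})$, and $d(\wh\vartheta)=d(\vartheta)+d(\lambda_U)$. By Proposition \ref{prop:numerical}, equation \eqref{eq:count} holds for $(\wh A,L,U,\lambda_U)$. A type determines the underlying character of $\z(L)$, so the equation still holds if we keep only the characters $\wh\vartheta$. It remains to show that $[\wh A_\sigma,\wh\vartheta]$ determines $[A_\sigma,\vartheta]$.

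The map $\pi$ induces a homomorphism $\wh E=E_L(\wh A_\sigma,\wh\vartheta)\to E=E_S(A_\sigma,\vartheta)$. It takes homogeneous units to homogeneous units, so it is onto and maps $\wh E^\circ$ into $E^\circ$. Its kernel contains the central elements $\omega_{\wh\vartheta}(c)-\lambda(c)e_{\wh\vartheta}$ for $c\in\Lambda$. They generate the kernel, since the quotient by them has dimension at most $|\wh A_{\sigma,\wh\vartheta}L:\Lambda L|=\dim E$. An isomorphism as in Definition \ref{def:type} respects these generators, and so descends to the quotients.

Finally, $\pi\omega_{\wh\vartheta}=\omega_\vartheta\pi$, and every $z\in(R^\circ)^S$ lifts to $(\OO\wh A)^L$, with monomials lifting to monomials. Indeed, if $z_a\neq0$, then $\cen_S(a)$ fixes a preimage $\wh a\in\wh A$ of $a$. So the $L$-class of $\wh a$ maps bijectively onto the $S$-class of $a$, and an $\OO$-multiple of its sum lifts the corresponding part of $z$. Hence the congruences and equalities descend as well.
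\end{proof}

\subsection{Direct products}

This subsection takes the place of \cite[Theorem 7.2]{Spa17}. As in Sp\"ath's work, the projective representations are built by tensor induction.

Let $G=S_1\times\dots\times S_n\unlhd A$, where the $S_i$ are perfect and are permuted by $A$, and let $R$ be a twisted group algebra of $A$. For $i\neq l$, commutators of monomials define a bicharacter $S_i\times S_l\to\K^\times$, which must be trivial. Hence $R_G=\bigotimes_iR_{S_i}$.

Suppose that $A$ acts on a finite set $X_1\sqcup\dots\sqcup X_n$, permuting the $X_i$ as it permutes the $S_i$, and that $S_l$ acts trivially on $X_i$ for $l\neq i$. Put $X=\prod_iX_i$. Then $\CC(X)=\prod_i\CC(X_i)$, where $\CC(X_i)$ and its types are formed for $(R_{\nor_A(S_i)},S_i)$.

\begin{lem}
\label{lem:product}
Let $y=(y_i)$ and $y'=(y_i')$ be elements of $\CC(X)$ with $A_yG=A_{y'}G$. Suppose that $y_i$ and $y_i'$ have the same type for every $i$, and are equal if they have defect zero. Then $y$ and $y'$ have the same type.
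\end{lem}

\begin{proof}
Defects add, so $y$ and $y'$ have the same defect. Put $H=A_y$ and $H'=A_{y'}$. Restricting the given isomorphisms, we may assume that $A=HG=H'G$. The indices of defect zero form an $A$-stable set, and we merge the corresponding factors into one. Thus we may assume that $y_i$ has positive defect whenever $A$ moves $i$. Tildes denote preimages in $\wt A$.

In each $A$-orbit of indices fix an index $o$, and take matched projective representations $\PP_o,\PP_o'$ for $y_o,y_o'$. For $i$ in that orbit, choose $r_i\in\wt H$ taking $y_o$ to $y_i$, with $r_o=1$. Then $r_i$ takes $y_o'$ to an $S_i$-conjugate of $y_i'$. After replacing $y'$ by a $G$-conjugate, we may assume that it takes $y_o'$ to $y_i'$.

Let $V_i$ be a copy of the space of $\PP_o$. For $a\in\wt A$ taking $y_i$ to $y_l$, put
\[\PP_{li}(a)=\PP_o(r_l^{-1}ar_i):V_i\to V_l,\]
and define $\PP'_{li}$ likewise. Then $\PP_{ii}$ and $\PP'_{ii}$ are matched. Moreover,
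\begin{equation}
\label{eq:groupoid}
\PP_{ml}(a)\PP_{li}(b)=\zeta\,\PP_{mi}(ab),
\end{equation}
where the root of unity $\zeta$ depends only on the indices and on the cosets $S_ma$ and $S_lb$ in $A$. The same function $\zeta$ serves for $\PP'$.

For each $t\in A/G$ fix $a_t\in\wt A$ of degree $t$, with $a_1=1$. Write an element $x\in\wt H$ of degree $t$ as $x=g_1\cdots g_na_t$ with $g_i\in\wt S_i$. Then $g_{t(i)}a_t$ takes $y_i$ to $y_{t(i)}$, and we define
\[\PP(x)=\bigotimes_i\PP_{t(i),i}(g_{t(i)}a_t)\in\End(V_1\otimes\dots\otimes V_n).\]
This is multilinear in the $g_i$, so it is well defined and extends linearly to $R_H$. On $R_{H\cap G}$ it affords the character of $y$. Define $\PP'$ in the same way, with the same $a_t$. We claim that $\PP$ and $\PP'$ are matched.

Write $a_sa_t=f_1\cdots f_na_{st}$ with $f_i\in\wt S_i$, and put $c_m=\prod_{i\neq m}f_i$. Let $x=g_1\cdots g_na_s$ and $x'=h_1\cdots h_na_t$ lie in $\wt H$. Then $xx'=w_1\cdots w_na_{st}$, where for $m=s(l)$ we have
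\[w_m=g_m(a_sh_la_s^{-1})f_m,\qquad (g_ma_s)(h_la_t)=c_m\,w_ma_{st}.\]
Applying \eqref{eq:groupoid} twice in each tensor factor gives $\PP(x)\PP(x')=\beta(s,t)\PP(xx')$. Here $\beta(s,t)$ is a product of values $\zeta^{\pm1}$, at arguments depending only on $s$ and $t$, and of the scalars $\PP_{mm}(c_m)$. Since $c_m$ is a monomial of finite order in $R^{S_m}$, these scalars are roots of unity and agree with the $\PP'_{mm}(c_m)$. So $\PP$ and $\PP'$ have the same factor set $\beta$.

Now let $z\in(R^\circ)^G$ be non-zero of degree $t$. Suppose first that $t$ moves an index $i$. By (T3), the block of the character of $y_i$ has a defect group $Q\neq1$, and $Q$ lies in a defect group for $y$. As $Q\leq S_i$, no element of the coset $t$ centralises $Q$. Hence $z$ is not a monomial, and $\PP(z_H)\in\pp$ by Lemma \ref{lem:vanish}. Likewise $\PP'(z_{H'})\in\pp$.

Suppose next that $t$ fixes every index. Then $R_G^\circ a_t\simeq\bigotimes_iR_{S_i}^\circ a_t$ as modules for $\prod_iS_i$ under conjugation. By linearity we may assume that $z=v_1\cdots v_na_t$, where $v_i\in R_{S_i}^\circ$ and $z_i=v_ia_t$ is fixed by $S_i$. If $z$ is a monomial, it has this form with every $z_i$ a monomial. An element $g_1\cdots g_na_t$ fixes $y$ if and only if each $g_ia_t$ fixes $y_i$. Therefore, as scalars,
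\[\PP(z_H)=\prod_i\PP_{ii}\bigl((z_i)_{A_{y_i}}\bigr),\]
and similarly for $\PP'$. The factors lie in $\OO$ by Lemma \ref{lem:vanish}. The claim follows since $\PP_{ii}$ and $\PP'_{ii}$ are matched.
\end{proof}

To deal with the signs, we replace $-1$ by $\ell-1$ for a large prime $\ell$.

\begin{prop}
\label{prop:product}
If the $S_i$ are balanced and are permuted transitively by $A$, then $\Phi_{R,G}(\St(G))=0$.
\end{prop}

\begin{proof}
Let $\ell$ be a prime not dividing $|A|$. Let $X_i$ be the disjoint union of $\Ch(S_i)_+$ and $\ell-1$ copies of $\Ch(S_i)_-$, and put $X=\prod_iX_i$. For $H\leq A$, Lemma \ref{lem:marks}(ii) gives
\[|X^H|=\prod_i\bigl|X_i^{\nor_H(S_i)}\bigr|\equiv m_H(G)\pmod\ell,\]
where $i$ runs over representatives of the $H$-orbits. The table of marks of $A$ is triangular, with diagonal entries dividing $|A|$. So it is invertible modulo $\ell$, and $X-\St(G)\in\ell\,\mathcal B(A)$.

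Put $Y_i=\CC(X_i)/S_i$. Since $S_1$ is balanced, Lemma \ref{lem:match} shows that the part of $Y_1$ of positive defect consists of $\ell$ copies of one $\nor_A(S_1)$-set, with the same types in each copy. Let $\gamma_1$ permute these copies cyclically and fix the rest of $Y_1$. Conjugation by $A$ gives well-defined permutations $\gamma_i$ of all the $Y_i$.

Their product $\gamma$ is an $A$-equivariant permutation of $\prod_iY_i=\CC(X)/G$. In particular it preserves stabilisers, so it preserves types by Lemma \ref{lem:product}. We have $\gamma^\ell=1$, and $\gamma$ fixes no element of positive defect. Hence $\ell$ divides every coefficient of $\Phi_{R,G}(X)$, and so every coefficient of $\Phi_{R,G}(\St(G))$. As $\ell$ can be arbitrarily large, these coefficients are zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The hypothesis passes to sections of $G$. By Corollary \ref{cor:CTC}, it suffices to show that every group $G$ satisfying it is balanced. We use induction on $|G|$. Fix $A\unrhd G$ and a twisted group algebra $R$ of $A$.

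If $p$ does not divide $|G|$, there are no characters of positive defect and nothing has to be proved. If $A$ has a normal subgroup $N$ with $1<N<G$, then $\Phi_{R,G}(\St(G))=0$ by induction and Theorem \ref{thm:extension}. So let $G$ be a minimal normal subgroup of $A$ of order divisible by $p$.

If $G$ is abelian, then it is a $p$-group acting trivially on $\Ch(G)$. Lemma \ref{lem:marks}(i) gives $m_H(G)=m_{HG}(G)=0$ for all $H\leq A$, so $\St(G)=0$. Otherwise $G$ is a direct product of non-abelian simple groups of order divisible by $p$, permuted transitively by $A$. These are balanced by Proposition \ref{prop:simple}, and Proposition \ref{prop:product} completes the proof.
\end{proof}

\begin{thebibliography}{MM21x}

\bibitem[Che26]{Che26} S.~Chen, A Galois-equivariant Dade--Glauberman--Nagao correspondence with central defect, arXiv:2609.37558.

\bibitem[Dad73]{Dad73} E.~C.~Dade, Block extensions, \emph{Illinois J. Math.} 17 (1973), 198--272.

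\bibitem[Dad80]{Dad80} E.~C.~Dade, A correspondence of characters, \emph{Proc. Sympos. Pure Math.} 37 (1980), 401--403.

\bibitem[Dad92]{Dad92} E.~C.~Dade, Counting characters in blocks, I, \emph{Invent. Math.} 109 (1992), 187--210.

\bibitem[Dad94]{Dad94} E.~C.~Dade, Counting characters in blocks, II, \emph{J. Reine Angew. Math.} 448 (1994), 97--190.

\bibitem[Dad97]{Dad97} E.~C.~Dade, Counting characters in blocks, 2.9, in \emph{Representation theory of finite groups (Columbus, 1995)}, de Gruyter, 1997, 45--59.

\bibitem[ER02]{ER02} C.~W.~Eaton and G.~R.~Robinson, On a minimal counterexample to Dade's projective conjecture, \emph{J. Algebra} 249 (2002), 453--462.

\bibitem[Fu23]{Fu23} Q.~Fu, An equivariant bijection of irreducible Brauer characters above the Dade--Glauberman--Nagao correspondence, arXiv:2311.06471.

\bibitem[KR89]{KR89} R.~Kn\"orr and G.~R.~Robinson, Some remarks on a conjecture of Alperin, \emph{J. London Math. Soc.} (2) 39 (1989), 48--60.

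\bibitem[Lad10]{Lad10} F.~Ladisch, Character correspondences induced by magic representations, arXiv:1004.4538.

\bibitem[Lin18]{Lin18} M.~Linckelmann, \emph{The block theory of finite group algebras}, Vols.~I and II, Cambridge University Press, 2018.

\bibitem[MM21]{MM21} A.~Marcus and V.-A.~Minu\c{t}\u{a}, Character triples and equivalences over a group graded $G$-algebra, \emph{J. Algebra} 565 (2021); arXiv:1912.05666.

\bibitem[Nav98]{Nav98} G.~Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.

\bibitem[NS14]{NS14} G.~Navarro and B.~Sp\"ath, On Brauer's height zero conjecture, \emph{J. Eur. Math. Soc.} 16 (2014), 695--747.

\bibitem[Pui86]{Pui86} L.~Puig, Local extensions in endo-permutation modules split: a proof of Dade's theorem, in \emph{S\'eminaire sur les groupes finis III}, Publ. Math. Univ. Paris VII 25, 1986, 199--205.

\bibitem[Qui78]{Qui78} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.

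\bibitem[Rob02]{Rob02} G.~R.~Robinson, Cancellation theorems related to conjectures of Alperin and Dade, \emph{J. Algebra} 249 (2002), 196--219.

\bibitem[Ros22]{Ros22} D.~Rossi, Character Triple Conjecture for $p$-solvable groups, \emph{J. Algebra} 595 (2022), 165--193.

\bibitem[Ros24]{Ros24} D.~Rossi, A reduction theorem for the Character Triple Conjecture, arXiv:2402.10632.

\bibitem[Sp\"a17]{Spa17} B.~Sp\"ath, A reduction theorem for Dade's projective conjecture, \emph{J. Eur. Math. Soc.} 19 (2017), 1071--1126.

\bibitem[Th\'e87]{The87} J.~Th\'evenaz, Permutation representations arising from simplicial complexes, \emph{J. Combin. Theory Ser. A} 46 (1987), 121--155.

\bibitem[Tur08]{Tur08} A.~Turull, Above the Glauberman correspondence, \emph{Adv. Math.} 217 (2008), 2170--2205.

\end{thebibliography}

\end{document}
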